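\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Multiplication tables of groups within quarter distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that two group operations on a set of size $n$ disagree on at most $n^2/4$ pairs. We prove that the second is obtained from the first by at most one application of an explicit cyclic or dihedral construction, followed by a permutation that moves fewer than $n/9$ points. This determines the distance between any two non-isomorphic groups whenever it is at most $n^2/4$, and the least distance between non-isomorphic groups of order $n$ whenever $n$ is not squarefree.
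\end{abstract}

\maketitle

\section{Introduction}

Let $G(\circ)$ and $G(\ast)$ be groups on a common set $G$ of finite size $n$. Their \emph{distance} is
\[
    \dist(\circ,\ast)=|\{(x,y)\in G\times G;\;x\circ y\ne x\ast y\}|.
\]
Write $\delta(\circ)$ for the least distance from $G(\circ)$ to a different group on $G$, and $\Delta(\circ)$ for the set of groups that attain it. Write $\delta_{\not\cong}(\circ)$ for the least distance from $G(\circ)$ to a group not isomorphic to it, with the value $\infty$ if there is no such group. When $G(\circ)\not\cong G(\ast)$, let $\dist([\circ],[\ast])$ be the least distance from $G(\circ)$ to a copy of $G(\ast)$ on $G$.

The problem treated here is this: \emph{Given a group $G(\circ)$, describe the groups $G(\ast)$ whose multiplication table agrees with that of $G(\circ)$ in at least three quarters of the cells.}

\subsection{The context}

Put $\delta_0(\circ)=6n-18$ if $n$ is odd, $\delta_0(\circ)=6n-20$ if $G(\circ)$ is the generalized dihedral group of an abelian group of odd order, and $\delta_0(\circ)=6n-24$ in all other cases. The following result of \cite{DrEJC} is the only one that we use without proof, and it is needed only for Corollary \ref{Cr:Closest}.

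\begin{theorem}[Dr\'apal]\label{Th:Drapal}
If $n\ge5$ then the least distance between $G(\circ)$ and its image under a transposition of $G$ is $\delta_0(\circ)$.
\end{theorem}

Dr\'apal also proved in \cite{DrEJC} that $\delta_{\not\cong}(\circ)\ge n^2/9$, and that $\delta(\circ)=\delta_0(\circ)$ for $n\ge51$. Vojt\v{e}chovsk\'y and Wanless \cite{VW} dealt with the remaining orders. Combining counting arguments with several months of computation, they found $\delta(\circ)$ and the isomorphism types in $\Delta(\circ)$ for every group.

Much less is known about the groups that lie beyond the closest ones, and the determination of $\delta_{\not\cong}(\circ)$ is singled out in \cite{VW} as a hard problem. Ivanyos, Le Gall and Yoshida \cite{ILY} deduced the bound $\delta_{\not\cong}(\circ)\ge2n^2/9$ from a theorem on homomorphism testing by Ben-Or, Coppersmith, Luby and Rubinfeld \cite{BCLR}. For $2$-groups, Dr\'apal \cite{Dr2} proved that $\delta_{\not\cong}(\circ)\ge n^2/4$.

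In the other direction there are constructions. For odd primes $p$, non-isomorphic $p$-groups at distance $(1-p^{-2})n^2/4$ were given in \cite{DrProc}, and related examples appear in \cite[Subsection 11.2]{VW}. The cyclic and dihedral constructions of Dr\'apal \cite{DrConstr} produce groups at distance exactly $n^2/4$. Dr\'apal and Zhukavets \cite{DrZh} showed that these two constructions account for all pairs of tables that agree on half of the rows and half of the columns. The computations in \cite{VW} show that, up to isomorphism, they account for all pairs at distance $n^2/4$ when $n\in\{8,16\}$.

The same constants occur in the study of carries. Diaconis, Shao and Soundararajan \cite{DSS} showed that a group extension splits if it has a transversal with a proportion of carries below $2/9$. They, and independently Alon \cite{Alon}, showed that balanced digits minimize the number of carries for $p\Z/p^2\Z$ in $\Z/p^2\Z$, where $p$ is an odd prime.

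We show that carries of balanced digits, together with small relabelings, explain all distances up to and including $n^2/4$, with no assumption on the groups or on the position of the differences. The bounds of \cite{Dr2} and \cite{ILY} follow as special cases. No computer calculations are used. We do not determine distances that exceed $n^2/4$.

\subsection{The content}

Section \ref{Sc:Main} contains the main theorem and its corollaries. In Section \ref{Sc:Transversals} we formulate a more general theorem about a transversal $A$ of a normal subgroup, and recall from \cite{BCLR} how $A$ holds a vote in every coset. Either all votes are won by a strict majority, or there is a tie. Section \ref{Sc:Tools} gives a criterion for a transversal to be an \emph{arc}, which is our analogue of a set of balanced digits.

When there is no tie, we prove in Section \ref{Sc:NoTies} that the winners form a subgroup or an arc of odd length, and in Section \ref{Sc:Inequalities} that $A$ is close to the set of winners. Ties lead to arcs of even length, and are the subject of Section \ref{Sc:Ties}. In Section \ref{Sc:Constructions} we translate arcs back into multiplication tables and finish the proofs.

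\section{Main result}\label{Sc:Main}

For a positive integer $q$, let $I_q=\{i\in\Z;\;-q/2<i\le q/2\}$ and
\[
    \omega_q=\frac{\lfloor q^2/4\rfloor}{q^2}=
    \begin{cases}(1-q^{-2})/4,&\text{if $q$ is odd},\\ 1/4,&\text{if $q$ is even}.\end{cases}
\]
Let $G(\circ)$ be a group and $q\ge2$. Suppose that a homomorphism $\eps:G(\circ)\to\{1,-1\}$, a map $\lambda:G\to I_q$ and a nonidentity element $h$ satisfy the following conditions, where powers are taken in $G(\circ)$:
\begin{enumerate}
\item[(T1)] $\lambda(x\circ y)\equiv\lambda(x)+\eps(x)\lambda(y)\pmod q$ for all $x$, $y\in G$,
\item[(T2)] $\eps(x)=\lambda(x)=1$ for some $x\in G$,
\item[(T3)] $\eps(h)=1$, $\lambda(h)=0$, and $x\circ h\circ x^{-1}=h^{\eps(x)}$ for all $x\in G$.
\end{enumerate}
Define
\begin{equation}\label{Eq:Twist}
    x\cdot y=h^{c(x,y)}\circ x\circ y,\quad\text{where}\quad
    c(x,y)=\frac{\lambda(x)+\eps(x)\lambda(y)-\lambda(x\circ y)}{q}.
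\end{equation}
We call $G(\cdot)$ a \emph{$q$-twist} of $G(\circ)$. By convention, the only $1$-twist of $G(\circ)$ is $G(\circ)$ itself. For even $q$ the twists are the cyclic and dihedral constructions of \cite{DrConstr}; see Remark \ref{Rm:Drapal}. For odd $q$ they are modeled on the examples in \cite{DrProc} and \cite{VW}. Our contribution is that no other construction is needed.

\begin{theorem}\label{Th:Main}
Let $G(\circ)$ be a group of order $n$. Every $q$-twist of $G(\circ)$ is a group at distance $\omega_qn^2$ from $G(\circ)$.

Conversely, let $G(\ast)$ be any group with $\dist(\circ,\ast)\le n^2/4$. Then there are a factorization $n=qk$, a $q$-twist $G(\cdot)$ of $G(\circ)$ and an isomorphism $f:G(\cdot)\to G(\ast)$ with the following properties, where $t$ is the number of points of $G$ moved by $f$:
\begin{enumerate}
\item[$\bullet$] If $q$ is even then $t=0$ and $\dist(\circ,\ast)=n^2/4$.
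\item[$\bullet$] If $q$ is odd then $t<k/9$ and $\dist(\circ,\ast)\ge\omega_qn^2+3tk-6t^2$.
\end{enumerate}
\end{theorem}

\subsection{Additional results}

The first three corollaries concern non-isomorphic groups.

\begin{corollary}\label{Cr:Classes}
Let $G(\circ)\not\cong G(\ast)$. Then $\dist([\circ],[\ast])\le n^2/4$ if and only if $G(\ast)$ is isomorphic to a $q$-twist of $G(\circ)$ for some $q$. In that case $\dist([\circ],[\ast])$ is the minimum of $\omega_qn^2$ over all such $q$. In particular, a value of $\dist([\circ],[\ast])/n^2$ or of $\delta_{\not\cong}(\circ)/n^2$ below $1/4$ is one of the numbers $2/9$, $6/25$, $12/49$, $20/81,\dots$
\end{corollary}

\begin{corollary}\label{Cr:Order}
Let $G(\circ)$ be a group of order $n$.
\begin{enumerate}
\item[$\bullet$] If $p^2$ divides $n$ for some odd prime $p$, and $p$ is the least such prime, then $\delta_{\not\cong}(\circ)\ge(1-p^{-2})n^2/4$.
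\item[$\bullet$] If there is no such prime and $4$ divides $n$, then $\delta_{\not\cong}(\circ)\ge n^2/4$.
\item[$\bullet$] If $n$ is squarefree then $\delta_{\not\cong}(\circ)>n^2/4$.
\end{enumerate}
In the first two cases, equality holds for every abelian group of order $n$.
\end{corollary}

\begin{corollary}\label{Cr:Quarter}
Suppose that $n$ is not divisible by the square of an odd prime; for instance, let $n$ be a power of two. If $G(\circ)\not\cong G(\ast)$ and $\dist(\circ,\ast)\le n^2/4$, then the table of $G(\ast)$ is obtained from that of $G(\circ)$ by the cyclic or the dihedral construction of \cite{DrConstr}.
\end{corollary}

The last corollary returns to the closest groups. Let $\delta_1(\circ)$ be the minimum of $\omega_qn^2$ over all $q\ge2$ for which $G(\circ)$ has a $q$-twist, or $\infty$ if there is no such $q$.

\begin{corollary}\label{Cr:Closest}
Suppose that $n\ge20$, or that $n\ge5$ and $\delta_1(\circ)<\infty$. Then $\delta(\circ)=\min\{\delta_0(\circ),\delta_1(\circ)\}$, and every member of $\Delta(\circ)$ is a twist of $G(\circ)$ or the image of $G(\circ)$ under a transposition.
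\end{corollary}

A group has a twist with $q\ge2$ and trivial $\eps$ as soon as a normal subgroup of prime index contains a nonidentity central element of the group. The two generalized dihedral groups of order $18$ have $3$-twists with nontrivial $\eps$. Hence Corollary \ref{Cr:Closest} applies to all groups of order $n\ge5$ other than $S_3$, $D_{10}$, $A_4$, $D_{14}$ and the six groups of prime order $5\le n\le19$. Apart from these ten groups, it gives a uniform formula for the values $\delta(\circ)$ found in \cite[Theorem 2.1]{VW}, and it describes all closest tables rather than one of each isomorphism type.

\section{Transversals}\label{Sc:Transversals}

Until the end of Section \ref{Sc:Ties}, $\Gamma$ is a finite group and $N$ is a normal subgroup of index $n$. A \emph{transversal} is a set containing exactly one element of each coset of $N$. Inverses and translates of transversals are transversals. We often use the fact that a subgroup meeting $N$ trivially has order dividing $n$. For a transversal $A$ and $g\in\Gamma$, let
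\[
    d_A(g)=|gA\setminus A|,\qquad
    e(A)=\sum_{a\in A}d_A(a)=|\{(a,a')\in A\times A;\;aa'\notin A\}|.
\]
Note that $e(A^{-1})=e(A)$. The example to keep in mind is the diagonal $A$ of $G(\circ)\times G(\ast)$, for which $e(A)=\dist(\circ,\ast)$.

Let $q\ge2$ and $L\ge2q$. Suppose that a subgroup $\Lambda\le\Gamma$ acts on $\Z_L=\Z/L\Z$ by maps
\begin{equation}\label{Eq:Action}
    g(z)=\eps(g)z+b(g),\qquad \eps(g)=\pm1,\quad b(g)\in I_L,
\end{equation}
and that some element acts as $z\mapsto z+1$. Then we call $\{g\in\Lambda;\;b(g)\in I_q\}$ an \emph{arc of length $q$}. An \emph{arc of length $1$} is a subgroup of $\Gamma$.

\begin{theorem}\label{Th:Transversal}
Let $A$ be a transversal with $e(A)\le n^2/4$. Then there are a factorization $n=qk$ and an arc $S$ of length $q$ such that $t=|A\setminus S|$ satisfies the following. If $q$ is even then $t=0$. If $q$ is odd then
\[
    t<k/9\quad\text{and}\quad e(A)\ge(n^2-k^2)/4+3tk-6t^2.
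\]
Moreover, $S$ is a transversal of every normal subgroup of which $A$ is a transversal.
\end{theorem}

The \emph{left stabilizer} of $A$ is $\{g;\;gA=A\}$, and the \emph{right stabilizer} is $\{g;\;Ag=A\}$. Both meet $N$ trivially. The next lemma will mostly be used without reference.

\begin{lemma}\label{Lm:Length}
Let $A$ be a transversal, $d=d_A$, and let $C$ be a coset of $N$.
\begin{enumerate}
\item[(i)] $d(g^{-1})=d(g)$ and $d(gg')\le d(g)+d(g')$ for all $g$, $g'\in\Gamma$.
\item[(ii)] $\sum_{g\in C}(n-d(g))=n$.
\item[(iii)] If $g$, $g'\in C$ are distinct then $d(g)+d(g')\ge n$. In particular, $d(\nu)=n$ for $1\ne\nu\in N$.
\item[(iv)] The order of the right stabilizer of $A$ divides all values of $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $2d(g^{-1}g')$ is the size of the symmetric difference of $gA$ and $g'A$, which gives (i). For each $a\in A$ exactly one $g\in C$ has $ga\in A$. This is (ii), and (iii) follows from it. Finally, $A$ and $gA$ are unions of left cosets of the right stabilizer.
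\end{proof}

We think of $n-d_A(g)$ as the number of votes for $g$ in its coset. The following count is an argument from \cite{BCLR}, stated here for two transversals.

\begin{lemma}\label{Lm:Votes}
If $P$, $A$ are transversals and $C$ is a coset of $N$, then
\[
    \sum_{g\in C}(n-d_P(g))(n-d_A(g))\ge n^2-2\sum_{p\in P}d_A(p).
\]
\end{lemma}
\begin{proof}
Given $(p,a)\in P\times A$, let $p'\in P\cap Cp$, $a'\in A\cap Ca$ and $a''\in A\cap Np^{-1}a$. The left hand side counts the pairs $(p,a)$ with $p'p^{-1}=a'a^{-1}$. Both $(p,a)\mapsto(p,a'')$ and $(p,a)\mapsto(p',a'')$ permute $P\times A$. Hence $pa''\in A$ and $p'a''\in A$ for all but at most $2\sum_{p\in P}d_A(p)$ pairs. For such a pair we have $pa''=a$ and $p'a''=a'$, so $p'p^{-1}=a'a^{-1}$.
\end{proof}

If $e(A)\le n^2/4$, then the choice $P=A$ shows that every coset $C$ satisfies
\begin{equation}\label{Eq:Squares}
    \sum_{g\in C}(n-d_A(g))^2\ge n^2/2.
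\end{equation}
By Lemma \ref{Lm:Length}(ii), there are only two possibilities. Either $C$ has a unique element with $d_A(g)<n/2$, or it has exactly two elements with $d_A(g)=n/2$ and all the others have $d_A(g)=n$. In the second case we say that $A$ has a \emph{tie} in $C$.

\section{Structural tools}\label{Sc:Tools}

\begin{lemma}\label{Lm:Kernel}
Let a transversal $P$ be an arc of length $q\ge2$, with $\Lambda$ and $L$ as in \eqref{Eq:Action}. Then $q$ divides $L$, and $N\cap\Lambda$ acts faithfully on $\Z_L$ as the group of translations by multiples of $q$.
\end{lemma}
\begin{proof}
We have $n=|P|=q|\Lambda|/L$, and $\Lambda$ meets every coset of $N$. So $|N\cap\Lambda|=|\Lambda|/n=L/q$. Let $1\ne\nu\in N\cap\Lambda$. Since $\nu gP\cap gP=\emptyset$ for all $g\in\Lambda$, every set of $q$ consecutive points of $\Z_L$ is disjoint from its image under $\nu$. A reflection maps some point $z$ to $z$ or to $z+1$, so $\nu$ must act as a nontrivial translation. The result follows.
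\end{proof}

For the rest of this section let $P$ be a transversal with left stabilizer $K$, let $k=|K|$, and suppose that $q=n/k\ge2$. For a positive integer $r$, put
\[
    T_r=\{g\in\Gamma;\;d_P(g)\le rk\}.
\]
Then $T_r=T_r^{-1}=KT_rK$. Let $\mathcal G_r$ be the graph on the left cosets of $K$ in which distinct cosets $gK$, $g'K$ are adjacent if $g^{-1}g'\in T_r$. The group $\Gamma$ acts transitively on $\mathcal G_r$, and the closed neighborhood of each vertex has $|T_r|/k$ elements. The subgroup $N$ acts freely, with $q$ orbits. By Lemma \ref{Lm:Length}(i) and (iii), a walk between distinct vertices of one $N$-orbit has length at least $q/r$.

\begin{lemma}\label{Lm:Ball}
If $2r<q$ and $\langle T_r\rangle\cap N\ne1$ then $|T_r|\le3rk$.
\end{lemma}
\begin{proof}
Some walk joins distinct vertices of one $N$-orbit. Let $v_0,\dots,v_\ell=\nu v_0$ be a shortest such walk, so $\ell\ge q/r>2$. There are $\ell|T_r|/k$ pairs $(i,w)$ such that $0\le i<\ell$ and $w$ is equal or adjacent to $v_i$. It suffices to show that each $N$-orbit supplies $w$ for at most three pairs, since then $|T_r|/k\le3q/\ell\le3r$.

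Suppose that four pairs $(i_1,w_1),\dots,(i_4,w_4)$ come from one orbit. As $\ell>2$, their indices are distinct, say $i_1<\dots<i_4$. Put $i_5=i_1+\ell$ and $w_5=\nu w_1$, and continue the walk by $v_{i+\ell}=\nu v_i$. For $1\le j\le4$ we have $i_{j+1}-i_j\le\ell-3$, so $w_j$ and $w_{j+1}$ are joined by a walk of length less than $\ell$. They are therefore equal. Thus $w_1=\nu w_1$, a contradiction.
\end{proof}

\begin{proposition}\label{Pr:Arc}
Suppose that $\langle T_1\rangle\cap N\ne1$ and that $d_P(g)\le n/2$ for all $g\in P$. Then $P^{-1}$ is an arc of length $q$, for an action in which $K$ is the stabilizer of $0$. If $q$ is even then $d_P(g)=n/2$ for some $g\in P$.
\end{proposition}
\begin{proof}
We have $|T_1|\le3k$. For $q>2$ this is Lemma \ref{Lm:Ball}. For $q=2$ it holds because $T_1$ has one element in each of the $k$ cosets of $N$ that meet $K$, and at most two in each of the other $k$ cosets.

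Let $\Lambda=\langle T_1\rangle$. The component $\Lambda/K$ of $\mathcal G_1$ is regular of degree at most two, and has two vertices at distance at least $q$. It is therefore a cycle of length $L\ge2q$. Label it by $\Z_L$ so that $K$ is $0$. Then $\Lambda$ acts by maps of the form \eqref{Eq:Action}, each value of $b$ is taken $k$ times, and $d_P(g)\le k|b(g)|$.

Let $P_0=\{g\in\Lambda;\;|b(g)|<q/2\}$, and note that $P_0=P_0^{-1}=KP_0$. We have $d_P<n/2$ on $P_0$ and $d_P\le n/2$ on $P$, so $P_0\subseteq P$ by Lemma \ref{Lm:Length}(iii). If $q$ is odd then $|P_0|=n$ and $P^{-1}=P=P_0$.

If $q$ is even then $P_0$ misses $k$ cosets of $N$. The $2k$ elements with $|b(g)|=q/2$ have $d_P(g)\le n/2$. Hence they lie in these $k$ cosets, exactly two in each, and $P$ has a tie in each of them. As $KP=P$, it follows that $P=P_0\cup Kg$ for some $g$ with $|b(g)|=q/2$ and $d_P(g)=n/2$. Reversing the labeling if necessary, we get $P^{-1}=P_0\cup g^{-1}K=\{x\in\Lambda;\;b(x)\in I_q\}$.

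It remains to find an element acting as $z\mapsto z+1$. Suppose there is none. Then an element $u$ with $b(u)=1$ acts as $z\mapsto1-z$, and no element acts as $z\mapsto-z$. So $K$ is the kernel of the action. If $q$ is odd then $K\cup uK$ is a subgroup of order $2k$ contained in $P$. It meets $N$ trivially, so $2k$ divides $n$, a contradiction. If $q$ is even then $g^{-1}$ acts as $z\mapsto\pm z+q/2$ and $Kg=gK$. So $P$ consists of the elements with $b\in I_q$, or of those with $b\in-I_q$. It is accordingly stabilized on the left by an element acting as $z\mapsto1-z$ or $z\mapsto-1-z$. Such elements exist, since all elements with $b=\pm1$ are reflections, and they are not in $K$. This is again a contradiction.
\end{proof}

\section{The case without ties}\label{Sc:NoTies}

In this section and the next, $A$ is a transversal with $e(A)\le n^2/4$ and with no ties. Let $d=d_A$ and
\[
    S=\{g\in\Gamma;\;d(g)<n/2\},\qquad E=\sum_{s\in S}d(s).
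\]
Then $S$ is a transversal and $1\in S=S^{-1}$. Comparing $A$ with $S$ in each coset, we get
\begin{equation}\label{Eq:Gap}
    n^2/4\ge e(A)\ge E+\sum_{s\in S\setminus A}(n-2d(s)).
\end{equation}
In particular $E\le n^2/4$, and equality forces $A=S$.

\begin{lemma}\label{Lm:Consistent}
If $s\in S$ then $d_S(s)<n/2$.
\end{lemma}
\begin{proof}
This is clear when $A=S$, so assume that $E<n^2/4$. Lemmas \ref{Lm:Votes} and \ref{Lm:Length}(ii), applied to the coset of $s$, give $(n-d_S(s))(n-d(s))+d_S(s)d(s)\ge n^2-2E$. Equivalently, $(n-2d_S(s))(n-2d(s))\ge n^2-4E>0$.
\end{proof}

Let $K$ be the left stabilizer of $S$. It is also the right stabilizer, and $K\subseteq S$. Put $k=|K|$ and $q=n/k$. Our goal is the following result.

\begin{proposition}\label{Pr:Odd}
The number $q$ is odd and $S$ is an arc of length $q$. If $q>1$, the action can be chosen so that $K$ is the stabilizer of $0$.
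\end{proposition}

If $q=1$ then $S=K$ and there is nothing to prove. For the rest of the section assume that $q>1$. Then $S$ is not a subgroup, and $\Omega=\langle S\rangle$ has order $n|\Omega\cap N|\ge2n$.

\subsection{Critical sets}

We use the method of atoms, for which see Watkins \cite{Wa} and Hamidoune \cite{Ha1,Ha2}. It rests on the inequality
\begin{equation}\label{Eq:Submodular}
    |(X\cup Y)S|+|(X\cap Y)S|\le|XS|+|YS|,
\end{equation}
and on the observation that $X^*=\Omega\setminus XS$ satisfies $X^*S\subseteq\Omega\setminus X$ for every $X\subseteq\Omega$. The first paragraph of the next proof is standard.

\begin{lemma}\label{Lm:Growth}
If $\emptyset\ne X\subseteq\Omega$ then $|XS|\ge\min\{|\Omega|,\,|X|+n-k\}$.
\end{lemma}
\begin{proof}
Let $\kappa$ be the minimum of $|XS|-|X|$ over all nonempty $X\subseteq\Omega$ with $XS\ne\Omega$. Taking $X=K$ shows that $\kappa<n$. Let $H$ be a smallest set attaining $\kappa$, translated so that $1\in H$. The set $H^*$ also attains $\kappa$, so $|\Omega|\ge2|H|+\kappa$. Let $H'=x^{-1}H$ with $x\in H$. By \eqref{Eq:Submodular}, $|(H\cup H')S|\le|H\cup H'|+\kappa<|\Omega|$. The definition of $\kappa$ forces equality in the first of these inequalities, and then \eqref{Eq:Submodular} shows that $H\cap H'$ attains $\kappa$. Thus $H'=H$, and $H$ is a subgroup.

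Suppose that $1\ne\nu\in H\cap N$. Then $|HS|\ge|S\cup\nu S|=2n$. Also $|HS|\ge2|H|$, because $S\not\subseteq H$. So $\kappa\ge|HS|/2\ge n$, which is false. Therefore $|H|$ divides $n$. It divides $|HS|$ too, and $n\le|HS|<n+|H|$. Hence $HS=S$, $H\le K$ and $\kappa=n-|H|\ge n-k$.
\end{proof}

Call a nonempty set $X\subseteq\Omega$ \emph{critical} if $XK=X$ and $|XS|=|X|+n-k$. Left translates of critical sets by elements of $\Omega$ are critical.

\begin{lemma}\label{Lm:Critical}
Let $X$, $Y$ be critical sets.
\begin{enumerate}
\item[(i)] If $X\cap Y\ne\emptyset$ and $|X\cup Y|+n-k\le|\Omega|$, then $X\cap Y$ and $X\cup Y$ are critical.
\item[(ii)] If $|X|\le n$, then the order of the left stabilizer $H$ of $X$ divides $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma \ref{Lm:Growth} and \eqref{Eq:Submodular}. In (ii) we have $|XS|<2n$, so $XS$ cannot contain two disjoint sets $xS$ and $\nu xS$. Hence $H\cap N=1$. Now $|H|$ divides each of $n$, $|X|$ and $|XS|$, so it divides $k$.
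\end{proof}

The next lemma is the main step of the proof.

\begin{lemma}\label{Lm:Exists}
There is a critical set $X$ with $k<|X|<n$. If $q\le4$, there is one with $|X|=2k$.
\end{lemma}
\begin{proof}
Let $q\le4$ and $s\in S\setminus K$. Then $d_S(s)$ is a multiple of $k$, and $0<d_S(s)<n/2\le2k$ by Lemma \ref{Lm:Consistent}. So $d_S(s)=k$ and $2k<n$, and we can take $X=K\cup sK$.

Now let $q\ge5$, and suppose that there is no such $X$. Put
\[
    R=\max\{d(s);\;s\in S\setminus K\},\quad\gamma=n-2R>0,\quad
    E_0=\sum_{u\in K}d(u),\quad O=\Gamma\setminus(S\cup NK).
\]
Each $g\in O$ shares its coset of $N$ with an element of $S\setminus K$, so $d(g)\ge n-R>R$. Moreover, $\sum_{g\in O}(n-d(g))=E-E_0$ by Lemma \ref{Lm:Length}(ii).

If $s$, $s'\in S$ and $ss'\in Nu$ with $u\in K$, then $s$ and $us'^{-1}$ are elements of $S$ in the same coset, so $ss'=u$. It follows that $SS\setminus S\subseteq O$. Some product $ss'$ lies outside $S$, and both factors of such a product lie outside $K$. Hence $n-R\le2R$, that is, $R\ge n/3$.

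Fix $s_0\in S\setminus K$ with $d(s_0)=R$. Let $g_0$ minimize $d$ on $Ns_0\setminus\{s_0\}\subseteq O$, and write $d(g_0)=R+w$. By \eqref{Eq:Squares}, $n^2/2\le(n-R)^2+(n-R-w)R$, and so
\begin{equation}\label{Eq:w}
    0<w\le\frac{n\gamma}{2R}\le\frac{3\gamma}2.
\end{equation}

For an integer $j$, let
\[
    B_j=\{s\in S;\;d(s)\le j\},\qquad b_j=|B_j|,\qquad c_j=|\{g\in O;\;d(g)\le R+j\}|.
\]
As $j$ runs over $0\le j<n-R$, an element $s\in S$ is counted by $b_j$ exactly $n-R-d(s)$ times, and an element $g\in O$ is counted by $c_j$ exactly $n-d(g)$ times. Therefore
\begin{equation}\label{Eq:Balance}
    \sum_{j=0}^{n-R-1}(b_j-c_j)=n(n-R)-2E+E_0=\Big(\frac{n^2}2-2E\Big)+\frac{n\gamma}2+E_0.
\end{equation}
Every element of $B_jS\setminus S$ lies in $O$ and in $B_j(S\setminus K)$, so $c_j\ge|B_jS|-n$. Note also that $B_jS=(B_jK)S$ and $K\subseteq B_jK\subseteq S$ for $j\ge0$. We split the sum \eqref{Eq:Balance} into three parts.

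\emph{Terms with $B_jK=K$.} These form an initial segment of the sum, and satisfy $b_j\le k$. We have $g_0B_{j-w}\subseteq g_0K\subseteq O$, and $d\le R+j$ on $g_0B_{j-w}$. So $c_j\ge b_{j-w}$. By telescoping, these terms contribute at most $wk$.

\emph{Terms with $K\ne B_jK\ne S$.} The set $B_jK$ is not critical, and $|B_jS|$ is a multiple of $k$. Lemma \ref{Lm:Growth} therefore yields $|B_jS|\ge|B_jK|+n$. So $c_j\ge b_j$, and these terms contribute at most $0$.

\emph{Terms with $B_jK=S$.} Lemma \ref{Lm:Growth} yields $c_j\ge n-k$. The terms with $j\ge R$ thus contribute at most $\gamma k$. Let $j<R$. No coset of $N$ meets both $B_j$ and $s_0B_{R-1-j}$, since otherwise $Ns_0$ would contain an element with $d\le R-1$. Hence $b_j+b_{R-1-j}\le n$ and
\[
    b_j-c_j\le k-b_{R-1-j}\le|\{u\in K;\;d(u)\ge R-j\}|.
\]
The terms with $j<R$ thus contribute at most $E_0$.

Substituting these estimates into \eqref{Eq:Balance} and using \eqref{Eq:w}, we find that
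\[
    \Big(\frac{n^2}2-2E\Big)+\frac{qk\gamma}2\le(w+\gamma)k\le\frac{5k\gamma}2.
\]
This forces $q=5$, $E=n^2/4$ and $R=n/3$. But then $A=S$, so $R$ is a multiple of $k=n/5$, a contradiction.
\end{proof}

\subsection{Finding the arc}

\begin{proof}[Proof of Proposition \ref{Pr:Odd}]
We use the sets $T_r$ of Section \ref{Sc:Tools}, with $P=S$. Let $X$ be a smallest critical set with more than $k$ elements, translated so that $K\subseteq X$. Write $|X|=(r+1)k$. By Lemma \ref{Lm:Exists} we have $1\le r\le q-2$, and $r=1$ if $q\le4$.

Let $Y=X^{-1}X$. For $x$, $x'\in X$ we have $|xS\cup x'S|\le|XS|=n+rk$, so $Y\subseteq T_r$. We claim that $\langle Y\rangle\cap N\ne1$. Otherwise $|\langle Y\rangle|\le n$. Take a maximal critical set $Z$ with $X\subseteq Z\subseteq\langle Y\rangle$. For $z\in Z$ and $x\in X$, the critical set $zx^{-1}X\subseteq\langle Y\rangle$ meets $Z$, so it is contained in $Z$ by Lemma \ref{Lm:Critical}(i). Hence $ZY=Z$ and $Z=\langle Y\rangle$. Now $Z$ is its own left stabilizer and $|Z|>k$, contrary to Lemma \ref{Lm:Critical}(ii). This proves the claim.

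Next we show that $r=1$ also when $q\ge5$. The set $X^*$ satisfies $X^*K=X^*$, $|X^*|=|\Omega|-n-rk\ge2k$, and $|X^*S|\le|\Omega|-|X|=|X^*|+n-k$. It is critical by Lemma \ref{Lm:Growth}, so $|X^*|\ge|X|$ and $|\Omega|\ge2|X|+n-k$. By Lemma \ref{Lm:Critical}(i) and the minimality of $X$, any two distinct sets of the form $x^{-1}X$ with $x\in X$ meet exactly in $K$. By Lemma \ref{Lm:Critical}(ii) there are at least $r+1$ such sets. Their union is $Y$, so
\begin{equation}\label{Eq:Y}
    |T_r\setminus K|\ge r(r+1)k.
\end{equation}
Lemma \ref{Lm:Length}(ii) gives $\sum_{g\notin K}(n-d_S(g))=n^2-kn$, whence $r(r+1)(q-r)\le q(q-1)$. On the other hand $(r+1)(q-r)\ge2(q-1)$, with equality only for $r\in\{1,q-2\}$. Thus $2r\le q$, and equality would require $q\in\{2,4\}$. So Lemma \ref{Lm:Ball} applies, and together with \eqref{Eq:Y} it gives $r^2+r+1\le3r$. Hence $r=1$.

We now know that $\langle T_1\rangle\cap N\ne1$. By Lemma \ref{Lm:Consistent} and Proposition \ref{Pr:Arc}, $S=S^{-1}$ is an arc of length $q$, and $q$ is odd.
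\end{proof}

\section{Inequalities}\label{Sc:Inequalities}

We keep the notation $A$, $d$, $S$, $E$, $K$, $k$, $q$, and allow $q=1$ again. Write $q=2m+1$ and $t=|A\setminus S|=|S\setminus A|$. Define $\eta$ by $E=k^2(m(m+1)+\eta)$, so that
\begin{equation}\label{Eq:Eta}
    n^2/4-E=k^2(1-4\eta)/4.
\end{equation}

\begin{lemma}\label{Lm:Radius}
If $s\in S$ then $n-2d(s)\ge k(1-4\eta)$.
\end{lemma}
\begin{proof}
We must show that $d(s)\le k(m+2\eta)$. Let $D_0=k^{-2}\sum_{u\in K}d(u)$. For $s\in K$, averaging $d(s)\le d(su)+d(u)$ over $u\in K$ gives $d(s)\le2kD_0$. If $m=0$ then $S=K$ and $\eta=D_0$, so we are done.

Let $m\ge1$. Take the action from Proposition \ref{Pr:Odd}, let $\tau$ act as $z\mapsto z+1$, and put
\[
    D_j=k^{-3}\sum_{u,v\in K}d(u\tau^jv).
\]
This agrees with the definition of $D_0$, and $D_{-j}=D_j$. Averaging over the factorizations $u\tau^{i+j}v=(u\tau^iu')(u'^{-1}\tau^jv)$ with $u'\in K$ shows that $D_{i+j}\le D_i+D_j$. For each $u\in K$, the set $S$ is the disjoint union of the cosets $u\tau^jK$ with $|j|\le m$. Hence
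\[
    E/k^2=D_0+\sigma,\quad\text{where}\quad\sigma=2(D_1+\dots+D_m).
\]

By Lemma \ref{Lm:Kernel}, some $1\ne\nu\in N$ maps $\tau^{-m-1}K$ onto $\tau^mK$. Then $u\nu u^{-1}\in N$ maps $u\tau^{-m-1}K$ onto $u\tau^mK$, and Lemma \ref{Lm:Length}(iii) gives $D_m+D_{m+1}\ge q$. Summing $D_{m+1}\le D_i+D_{m+1-i}$ over $1\le i\le m$ gives $mD_{m+1}\le\sigma$. Therefore
\begin{equation}\label{Eq:D1}
    D_m\ge q-\sigma/m.
\end{equation}
Next let $x_0=x_m=D_m$, and $x_i=D_i+D_{m-i}$ for $0<i<m$. These $m+1$ numbers have sum $\sigma$, and each is at least $D_m$. For $1\le j\le m$, those with $i\in\{j,m-j\}$ add up to at least $2D_j$. Therefore
\begin{equation}\label{Eq:D2}
    2D_j+(m-1)D_m\le\sigma\qquad(1\le j\le m).
\end{equation}

Taking $j=m$ in \eqref{Eq:D2} and using \eqref{Eq:D1}, we see that $\sigma=m(m+1)+\eta'$ with $\eta'\ge0$. Note that $\eta=\eta'+D_0$. Now \eqref{Eq:D1} reads $D_m\ge m-\eta'/m$, and \eqref{Eq:D2} yields $D_j\le m+\eta'$ for $1\le j\le m$. If $s\in\tau^jK$ with $1\le|j|\le m$, we average $d(s)\le d(u)+d(usv)+d(v)$ over $u$, $v\in K$ to obtain
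\[
    d(s)\le k(D_j+2D_0)\le k(m+2\eta).
\]
If $s\in K$ then $d(s)\le2kD_0\le2k\eta$.
\end{proof}

For $q=1$, the polynomial in the next result is the one that appears in \cite{BCLR}.

\begin{proposition}\label{Pr:Close}
We have $e(A)\ge(n^2-k^2)/4+3tk-6t^2$ and $t<k/9$.
\end{proposition}
\begin{proof}
By \eqref{Eq:Gap}, \eqref{Eq:Eta} and Lemma \ref{Lm:Radius}, $tk(1-4\eta)\le k^2(1-4\eta)/4$. If $t>0$ then $E<n^2/4$, so $1-4\eta>0$. In any case, $t\le k/4$.

If $q>1$ then $d_S(g)=k\min\{|b(g)|,q\}$ for $g\in\Lambda$, and $d_S(g)=n$ for $g\notin\Lambda$. Hence $d_S\le mk$ on $S$, $d_S\ge(m+1)k$ outside $S$, and $e(S)=m(m+1)k^2=(n^2-k^2)/4$. These three statements also hold for $q=1$.

Identify sets with their indicator functions, let $\phi=A-S$, and consider the trilinear form $F(f_1,f_2,f_3)=\sum_{g,g'}f_1(g)f_2(g')f_3(gg')$. We have
\begin{align*}
    e(S)-e(A)&=F(A,A,A)-F(S,S,S)\\
    &=F(\phi,S,S)+F(S,\phi,S)+F(S,S,\phi)\\
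    &\qquad+F(\phi,\phi,S)+F(\phi,S,\phi)+F(A,\phi,\phi).
\end{align*}
The function $\phi$ equals $1$ at $t$ points outside $S$, equals $-1$ at $t$ points of $S$, and vanishes elsewhere. Since $S=S^{-1}$, each of the first three terms equals $\sum_g\phi(g)(n-d_S(g))$, which is at most $-tk$. Each of the last three is at most $2t^2$, because any two of $g$, $g'$, $gg'$ determine the third. This proves the bound on $e(A)$.

It follows that $3tk-6t^2\le k^2/4$. The left hand side increases for $0\le t\le k/4$, and its value at $t=k/9$ is $7k^2/27>k^2/4$. So $t<k/9$.
\end{proof}

\section{The case with ties}\label{Sc:Ties}

Now let $A$ be a transversal with $e(A)\le n^2/4$ that has a tie. Let $d=d_A$, and let $g_1\ne g_2$ be elements of one coset of $N$ with $d(g_1)=d(g_2)=n/2$. Let $K$ be the left stabilizer of $A$, $k=|K|$ and $q=n/k$. Let $k'$ be the order of the right stabilizer of $A$.

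Put $\rho(g)=\min\{d(g');\;g'\in Ng\}$. This function satisfies Lemma \ref{Lm:Length}(i) and vanishes exactly on $NK$. Also, $\rho(g)=d(g)$ whenever $d(g)\le n/2$. Summing $n/2=\rho(g_1)\le\rho(a)+\rho(a^{-1}g_1)$ over $a\in A$, we obtain
\[
    n^2/2\le2\sum_{a\in A}\rho(a)\le2e(A)\le n^2/2.
\]
So equality holds throughout, and
\begin{equation}\label{Eq:Antipodal}
    d(a)=\rho(a)\le n/2\ \text{ for }a\in A,\qquad
    \rho(g)+\rho(g^{-1}g_1)=n/2\ \text{ for }g\in\Gamma.
\end{equation}

Let $M$ be the set of the $q$ left cosets of $NK$, with the metric $\rho(gNK,g'NK)=\rho(g^{-1}g')$. By \eqref{Eq:Antipodal}, each $z=gNK$ has a unique \emph{antipode} $\bar z=gg_1NK$ such that
\begin{equation}\label{Eq:Antipode}
    \rho(y,z)+\rho(y,\bar z)=n/2\quad\text{for all }y\in M.
\end{equation}
Call $o=NK$ and $\bar o$ the \emph{poles}, and write $|y|=\rho(o,y)$. For $i\in\{1,2\}$ let
\[
    W_i=\{g\in\Gamma;\;d(g)+d(g^{-1}g_i)=n/2\},
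\]
and let $M_i$ be the image of $W_i$ in $M$. Note that $W_iK=W_i$, that $M_i$ contains both poles, and that $d=\rho$ on $W_i$. Denote by $\|x\|$ the distance from an integer $x$ to $n\Z$.

\begin{lemma}\label{Lm:Circle}
The rules $\theta(y)=|y|$ for $y\in M_1$ and $\theta(y)=-|y|$ for $y\in M_2$ define a map $\theta:M\to\Z_n$ such that $\rho(y,z)=\|\theta(y)-\theta(z)\|$ for all $y$, $z\in M$.
\end{lemma}
\begin{proof}
In any coset of $N$ choose $g$ with $d(g)=\rho(g)$, and then choose $g'\in Ng^{-1}g_1$ with $d(g')=\rho(g')$. By \eqref{Eq:Antipodal}, the element $gg'\in Ng_1$ has $d(gg')\le n/2$, so it is $g_1$ or $g_2$. Thus $g\in W_1\cup W_2$, and $M=M_1\cup M_2$.

Let $g\in W_1$ and $g'\in W_2$ have images $y$ and $z$. Then
\[
    n=d(g_1^{-1}g_2)\le(n/2-|y|)+d(g^{-1}g')+(n/2-|z|),
\]
so $d(g^{-1}g')=|y|+|z|$. All other elements of $Ng^{-1}g'$ have $d\ge n-|y|-|z|$. Together with the triangle inequality through the two poles, this gives
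\begin{equation}\label{Eq:Across}
    \rho(y,z)=\min\{|y|+|z|,\,n-|y|-|z|\}\qquad(y\in M_1,\ z\in M_2).
\end{equation}
In particular, $M_1\cap M_2$ consists of the poles. Hence $\theta$ is well defined, and the required formula holds for $y\in M_1$, $z\in M_2$. This settles the case $q=2$. Assume that $q>2$.

We claim that each $M_i$ contains a point other than the poles. If not, then $M_1=M$, say, and so $W_1$ meets every coset of $N$. For $g\in W_1$, the triangle inequality for the symmetric differences of $A$, $gA$, $g_1A$ is an equality, so $A\cap g_1A\subseteq gA$. Each of the $n/2$ elements $x\in A\cap g_1A$ therefore satisfies $W_1^{-1}x\subseteq A$, and hence $W_1^{-1}x=A$. It follows that $k'\ge n/2$. By Lemma \ref{Lm:Length}(iv) no point has $0<|y|<n/2$, contrary to $q>2$.

Let $y\in M_1$ and $z\in M_2$ be distinct from the poles. If $\bar z\in M_2$, then $|\bar z|=n/2-|z|$ and \eqref{Eq:Across} give
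\[
    \rho(y,z)+\rho(y,\bar z)=n/2+2\min\{|y|,\,|z|,\,n/2-|y|,\,n/2-|z|\}>n/2,
\]
contradicting \eqref{Eq:Antipode}. So $\bar z\in M_1$, and similarly $\bar y\in M_2$. Thus the antipodal map interchanges $M_1$ and $M_2$, and $\theta(\bar z)=\theta(z)+n/2$ for all $z\in M$. Finally, if $y$ and $z$ lie in the same $M_i$ then
\[
    \rho(y,z)=n/2-\rho(y,\bar z)=n/2-\|\theta(y)-\theta(z)-n/2\|=\|\theta(y)-\theta(z)\|.\qedhere
\]
\end{proof}

\begin{proposition}\label{Pr:Even}
If $e(A)\le n^2/4$ and both $A$ and $A^{-1}$ have ties, then $A$ is an arc whose length is an even divisor of $n$.
\end{proposition}
\begin{proof}
The map $\theta$ is injective and its values are multiples of $k'$. So $q\le n/k'$, that is, $k'\le k$. Passing to $A^{-1}$ interchanges the two stabilizers, so $k'=k$. Hence $\theta(M)$ consists of all multiples of $k$ in $\Z_n$, and $q$ is even since $n/2\in\theta(M)$.

Fix $i\in\{1,2\}$. We can choose $1=w_0,w_1,\dots,w_{q/2}=g_i$ in $W_i$ with $d(w_j)=jk$. The two upper bounds $d(w_j)+d(w_{j+1})$ and $d(w_j^{-1}g_i)+d(w_{j+1}^{-1}g_i)$ for $d(w_j^{-1}w_{j+1})$ have sum $n$. So $d(w_j^{-1}w_{j+1})\le n/2$, and therefore $d(w_j^{-1}w_{j+1})=\rho(w_j^{-1}w_{j+1})=k$ by Lemma \ref{Lm:Circle}.

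Thus the subgroup generated by $\{g;\;d(g)\le k\}$ contains $g_1$, $g_2$ and the nonidentity element $g_1^{-1}g_2$ of $N$. By \eqref{Eq:Antipodal} and Proposition \ref{Pr:Arc}, $A^{-1}$ is an arc of length $q$. The hypotheses are symmetric in $A$ and $A^{-1}$, so the same is true of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Transversal}]
If both $A$ and $A^{-1}$ have ties, take $S=A$ and use Proposition \ref{Pr:Even}. If $A$ has no tie, take $S=\{g;\;d_A(g)<n/2\}$ and use Propositions \ref{Pr:Odd} and \ref{Pr:Close}. This set has $n$ elements, so the last assertion of the theorem follows from Lemma \ref{Lm:Length}(iii). If $A^{-1}$ has no tie, apply the same argument to $A^{-1}$, noting that $|A\setminus S|=|A^{-1}\setminus S|$ because $S=S^{-1}$.
\end{proof}

\section{Constructions}\label{Sc:Constructions}

\subsection{Twists}

\begin{lemma}\label{Lm:Twist}
Let $G(\cdot)$ be a $q$-twist of $G(\circ)$. Then $G(\cdot)$ is a group, $q$ divides $n$, and $\dist(\circ,\cdot)=\omega_qn^2$. If $q$ and $n/q$ are coprime then $G(\cdot)\cong G(\circ)$.
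\end{lemma}
\begin{proof}
We may assume that $q\ge2$. By (T1) and (T3), $\lambda(h\circ x)=\lambda(x)$ for all $x$. The pairs $(x,i)\in G\times\Z$ with $i\equiv\lambda(x)\pmod q$ form a group under $(x,i)(y,j)=(x\circ y,i+\eps(x)j)$. By (T3), the element $\zeta=(h^{-1},q)$ generates a normal subgroup. The elements $\tilde x=(x,\lambda(x))$ form a transversal of it, and $\tilde x\tilde y=\zeta^{c(x,y)}\widetilde{x\cdot y}$. So $G(\cdot)$ is isomorphic to the quotient group.

By (T1) and (T2), the maps $z\mapsto\eps(x)z+\lambda(x)$ give a transitive action of $G(\circ)$ on $\Z_q$. Hence $\lambda$ takes each value $k=n/q$ times, and $\{x;\;\lambda(x)=0\}$ is a subgroup of order $k$ containing $h$. For a fixed $y$, the pair $(x,y)$ is a difference exactly when $\lambda(x)+\eps(x)\lambda(y)\notin I_q$. By (T2), $\lambda$ is equidistributed on each coset of $\ker\eps$, so this happens for $k|\lambda(y)|$ elements $x$. The distance is therefore $k^2\sum_{j\in I_q}|j|=k^2\lfloor q^2/4\rfloor$.

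If $q$ and $k$ are coprime, choose $h_1\in\langle h\rangle$ with $h_1^q=h$, and let $\psi(x)=h_1^{\lambda(x)}\circ x$. The map $\psi$ preserves $\lambda$, so it is a bijection. Moreover,
\[
    \psi(x)\circ\psi(y)=h_1^{\lambda(x)+\eps(x)\lambda(y)}\circ x\circ y
    =h_1^{\lambda(x\cdot y)}\circ h^{c(x,y)}\circ x\circ y=\psi(x\cdot y).\qedhere
\]
\end{proof}

\begin{remark}\label{Rm:Drapal}
Let $q$ be even. For $i$, $j\in I_q$ define $\sigma(i+j)\in\{0,\pm1\}$ by $i+j-q\sigma(i+j)\in I_q$. Given $x$, $y\in G$, put $j=\lambda(y)$, and put $i=\lambda(x)$ or $i=1-\lambda(x)$ according as $\eps(x)=1$ or $\eps(x)=-1$. Since $I_q=1-I_q$, we have $c(x,y)=\eps(x)\sigma(i+j)$, and \eqref{Eq:Twist} becomes
\[
    x\cdot y=x\circ y\circ h^{\eps(y)\sigma(i+j)}.
\]
The quotient of $G(\circ)$ by $\{x;\;\eps(x)=1,\,\lambda(x)=0\}$ is cyclic of order $q$ if $\eps$ is trivial, and dihedral of order $2q$ otherwise. The displayed formula is accordingly the cyclic or the dihedral construction of \cite{DrConstr}. In the notation of \cite[Subsection 11.1]{VW}, the cosets $\alpha$, $\beta$, $\gamma$ are those on which $(\eps,\lambda)$ equals $(1,1)$, $(-1,1)$, $(-1,0)$, respectively.
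\end{remark}

\subsection{From arcs to twists}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
The first assertion is part of Lemma \ref{Lm:Twist}. Let $\dist(\circ,\ast)\le n^2/4$. The diagonal $A$ of $G(\circ)\times G(\ast)$ is a transversal of both direct factors, and $e(A)=\dist(\circ,\ast)$. Take $q$, $k$, $S$, $t$ from Theorem \ref{Th:Transversal}. Since $S$ is also a transversal of both factors, $S=\{(x,f(x));\;x\in G\}$ for a permutation $f$, which moves exactly $t$ points. Let $G(\cdot)$ be the group for which $f:G(\cdot)\to G(\ast)$ is an isomorphism. It only remains to show that $G(\cdot)$ is a $q$-twist of $G(\circ)$.

The isomorphism $(x,y)\mapsto(x,f^{-1}(y))$ carries $S$ to the diagonal of $G(\circ)\times G(\cdot)$, which is therefore an arc of length $q$. If $q=1$, the diagonal is a subgroup and the two operations coincide. Let $q\ge2$, and let $\Lambda$, $\eps$, $b$ describe the arc as in \eqref{Eq:Action}. An arc contains the identity, so $G(\circ)$ and $G(\cdot)$ have the same neutral element $1$. Put $\eps(x)=\eps(x,x)$ and $\lambda(x)=b(x,x)\in I_q$. An element acting as $z\mapsto z+1$ lies in the arc, which gives (T2).

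Lemma \ref{Lm:Kernel} applies to both direct factors. It shows that every $(x,y)\in\Lambda$ satisfies
\begin{equation}\label{Eq:Both}
    \eps(x,y)=\eps(x)=\eps(y),\qquad b(x,y)\equiv\lambda(x)=\lambda(y)\pmod q.
\end{equation}
Applying this to $(x,x)(y,y)=(x\circ y,x\cdot y)$, we see that $\eps$ is a homomorphism on $G(\circ)$, that (T1) holds, and that $\lambda(x\circ y)=\lambda(x\cdot y)$.

By the same lemma, $\Lambda\cap(G\times1)$ acts faithfully, and is generated by an element $\nu=(h^{-1},1)$ acting as $z\mapsto z+q$. Here $h\ne1$, and \eqref{Eq:Both} applied to $\nu^{-1}$ gives $\eps(h)=1$ and $\lambda(h)=0$. The conjugate of $\nu$ by $(x,x)$ acts as $z\mapsto z+\eps(x)q$, so it equals $\nu^{\eps(x)}$. This gives (T3).

Finally, $(x\circ y,x\cdot y)(x\cdot y,x\cdot y)^{-1}$ lies in $\Lambda\cap(G\times1)$ and acts as the translation by $\lambda(x)+\eps(x)\lambda(y)-\lambda(x\cdot y)=qc(x,y)$. So it equals $\nu^{c(x,y)}$. Comparing first coordinates yields \eqref{Eq:Twist}.
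\end{proof}

\subsection{Proofs of the corollaries}

In Theorem \ref{Th:Main} we have $3tk-6t^2\ge0$, with equality only for $t=0$. Corollary \ref{Cr:Classes} follows at once. In the situation of Corollary \ref{Cr:Quarter}, an odd divisor $q$ of $n$ is coprime to $n/q$. By Lemma \ref{Lm:Twist}, the number $q$ given by Theorem \ref{Th:Main} is therefore even. So $t=0$, and Remark \ref{Rm:Drapal} completes the proof.

\begin{proof}[Proof of Corollary \ref{Cr:Order}]
Suppose that $\delta_{\not\cong}(\circ)\le n^2/4$. By Corollary \ref{Cr:Classes} and Lemma \ref{Lm:Twist}, $\delta_{\not\cong}(\circ)=\omega_qn^2$ for some $q$ that shares a prime factor $p'$ with $n/q$. Then $p'^2$ divides $n$. If $\omega_q<1/4$, then $q$ and $p'$ are odd and $\omega_q\ge\omega_{p'}$. This proves the three lower bounds.

Now let $G(\circ)$ be abelian, and let $p$ be any prime such that $p^2$ divides $n$. It suffices to find a $p$-twist not isomorphic to $G(\circ)$. The group has a direct factor $C_{p^a}=\langle x\rangle$ with $a\ge2$, or a direct factor $C_p\times C_p=\langle x\rangle\times\langle y\rangle$. Let $\eps$ be trivial, let $\lambda$ record the exponent of $x$ modulo $p$, and let $h=x^{-p}$ or $h=y$, respectively. The twist is abelian, it changes only the chosen direct factor, and it agrees with $\circ$ on the subgroup where $\lambda=0$. The $p$th power of $x$ in the twist is $h\circ x^p$. So the factor becomes $C_p\times C_{p^{a-1}}$ or $C_{p^2}$, respectively, and the isomorphism type changes.
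\end{proof}

\begin{proof}[Proof of Corollary \ref{Cr:Closest}]
By Theorems \ref{Th:Drapal} and \ref{Th:Main}, $\delta(\circ)\le\min\{\delta_0(\circ),\delta_1(\circ)\}$. This minimum is at most $n^2/4$, since $\delta_0(\circ)\le n^2/4$ for $n\ge20$. Let $G(\ast)\in\Delta(\circ)$, and take $q$, $t$, $f$ and $G(\cdot)$ from Theorem \ref{Th:Main}.

If $q\ge2$ then $t=0$, as otherwise $G(\cdot)$ would be closer to $G(\circ)$ than $G(\ast)$ is. So $G(\ast)$ is a twist and $\delta(\circ)\ge\delta_1(\circ)$. If $q=1$ then $2\le t<n/9$. For $t\ge3$ we would have $n>27$ and $\delta(\circ)\ge3tn-6t^2\ge9n-54>\delta_0(\circ)$. Hence $f$ is a transposition, and $\delta(\circ)\ge\delta_0(\circ)$ by Theorem \ref{Th:Drapal}.
\end{proof}

\end{document}
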